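\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ent}{\mathcal{E}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\TM}{\mathcal{M}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Tests}{\mathrm{Tests}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\dom}{\mathrm{dom}}

\title{The Complexity of Entanglement\\ and of the Variable Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entanglement of a digraph is the least number of fixed-point variables needed to unravel it into a $\mu$-term. It is the measure behind the variable hierarchies of the modal $\mu$-calculus and of the games $\mu$-calculus. We settle the problem of its complexity. Deciding whether a digraph with $N$ vertices has entanglement at most $k$ is EXPTIME-complete, and XP-complete with parameter $k$. For every large fixed $k$ it requires time $N^{\Omega(k)}$, unconditionally. The same lower bounds hold for deciding whether a parity game is equivalent, over complete lattices, to a $\mu$-term with $k$ variables. We also construct digraphs whose optimal unravellings all have doubly exponential size, although one more variable brings the size down to a single exponential.
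\end{abstract}

\section{Introduction}

Berwanger and Gr\"adel \cite{BG} introduced the \emph{entanglement} $\Ent(D)$ of a digraph $D$ in order to count fixed-point variables. A system of equations can be unravelled into a single $\mu$-term in many ways, and the entanglement of its dependency graph is the least number of variable names that such a term can use. With this measure Berwanger, Gr\"adel and Lenzi \cite{BGL} proved that the variable hierarchy of the modal $\mu$-calculus is strict. Belkhir and Santocanale \cite{BS} proved that the hierarchy is infinite for the games $\mu$-calculus, the calculus of least and greatest fixed points in complete lattices. Variables are therefore a resource, and one would like to know how few of them a given system needs. In this paper we determine how hard it is to find out.

Let us recall what is known. Entanglement is the number of cops needed to catch a thief in a game played on the digraph. Solving this game decides whether $\Ent(D)\le k$ in time $2^{O(N)}$, and also in time $N^{O(k)}$, where $N$ is the number of vertices. Structural characterizations give better algorithms for $k=1$ \cite{BG} and $k=2$ \cite{BS07,GKR}. For undirected graphs, each level is closed under minors and can thus be recognized in cubic time \cite{Bel}. The general problem has remained open. Belkhir and Santocanale \cite{BS07} note the EXPTIME upper bound and doubt membership in NP, and the question is raised again in \cite{Bel}. Among related measures, tree-width is NP-complete \cite{ACP} and is decidable in linear time for each fixed width \cite{Bod}, while DAG-width is PSPACE-complete \cite{AKR}.

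\medskip

We consider two problems. The first is to decide whether $\Ent(D)\le k$. The second is its semantic counterpart for the games $\mu$-calculus: to decide whether a parity game belongs to the level
\begin{equation}\label{eq:level}
\Lev_n=\{\,G \mid G\sim H \text{ for some game } H \text{ with } \Ent(H)\le n\,\}
\end{equation}
of the variable hierarchy, where $\sim$ is equivalence in all complete lattices.

We prove that solving the game is essentially the best algorithm for the first problem. The problem is EXPTIME-complete and XP-complete, and there is an $\varepsilon>0$ such that, for each large fixed $k$, no algorithm solves it in time $O(N^{\varepsilon k})$. In particular entanglement is not fixed-parameter tractable, and the polynomial-time algorithms for small $k$ have no extension to all $k$ with a bounded exponent. These statements need no complexity assumption. All the lower bounds carry over to the second problem. The construction also shows that saving one variable can increase the size of a term from exponential to doubly exponential.

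\medskip

The obstacle to a reduction is that the cops have little control. A cop can be placed only where the thief stands. To store a value the cops must lead him through a particular vertex, and he may then leave by any of its edges. Moreover, nothing obliges them to go on storing a value when the cop could be used to block him.

We proceed in three steps. First we show that entanglement games can simulate \emph{buildings}, in which the thief can force the cops to reduce their number. Next we simulate alternating Turing machines by \emph{lane programs}, whose variables are positions of cops on bidirected paths. The main step compiles a lane program into a building. There the cops must leave exactly one passage open at a time, and any attempt to cheat lets the thief restart the computation. His tests all take place either when every passage is closed or behind a vertex that he can use only once. For this reason honest cops can survive them.

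Some ingredients are borrowed. Encoding a value by a cut on a bidirected path, and comparing two such values by two opposite terminal pairs, is due to Pilipczuk and Wahlstr\"om \cite{PW}. Tying up cops in large cliques is a standard device of graph searching, see \cite{AKR}. Unconditional bounds obtained from games and the time hierarchy theorem go back to Adachi, Iwata and Kasai \cite{AIK}, and restarts as a punishment appear in Berkholz's work on existential pebble games \cite{Ber}. The transfer to the games $\mu$-calculus uses the main technical result of \cite{BS}.

Several questions remain. Our reduction separates $k$ from $k+1$, and Lemma~\ref{lem:product} enlarges this to any additive constant, but we obtain no constant ratio. The reduction depends on directed edges and says nothing about undirected graphs with $k$ in the input. We have not tried to optimize $\varepsilon$. For the levels $\Lev_n$ we prove lower bounds only.

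Section~\ref{sec:ent} recalls entanglement and the games $\mu$-calculus, and reduces the first problem to the second. Section~\ref{sec:build} introduces buildings and Section~\ref{sec:lanes} introduces lane programs. Section~\ref{sec:constr} contains the main construction. Section~\ref{sec:main} collects the results in Theorems~\ref{thm:main}, \ref{thm:games} and~\ref{thm:size}. The routine proofs are in the appendix.

\paragraph{Notation and conventions.}
Digraphs are finite and may have loops. We write $[N]=\{1,\dots,N\}$, and $K_j$ for the digraph on $j$ vertices with all possible edges, loops included. Running times refer to deterministic multitape Turing machines. XP is the class of parameterized problems decidable in time $|x|^{f(k)}$ for a computable $f$, and XP-hardness refers to fpt many-one reductions.

A \emph{tree with back edges} is a finite rooted tree with additional edges, each going from a node to one of its ancestors. Every node counts as its own ancestor and descendant. An ancestor $r$ of $x$ is \emph{active at $x$} if some back edge goes from a descendant of $x$ to $r$. The \emph{feedback} is the largest number of nodes active at one node. An \emph{unravelling} of a pointed digraph $(D,v)$ is a tree with back edges together with a map $\rho$ to $D$ that sends the root to $v$ and the successors of each node $x$ bijectively onto the successors of $\rho(x)$. If back edges are read as occurrences of bound variables, an unravelling is a $\mu$-term and its feedback is the number of variable names it needs.

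\section{Entanglement and the Games $\mu$-Calculus}\label{sec:ent}

\begin{definition}
The \emph{entanglement game} with $k$ cops on a digraph $D$ is played by Thief and Cops. Thief chooses an initial vertex, and the set $C$ of \emph{occupied} vertices is initially empty. Whenever Thief arrives at a vertex $v$, Cops replace $C$ by a set $C'\subseteq C\cup\{v\}$ with $|C'|\le k$. Thief then moves to a successor of $v$ outside $C'$. If there is none he is \emph{caught} and Cops win. Thief wins the infinite plays. The entanglement $\Ent(D)$ is the least $k$ for which Cops have a winning strategy.
\end{definition}

In the original game of \cite{BG} a cop is lifted only in order to be moved. The two versions have the same winner \cite[\S3]{BS}. A vertex that is not occupied is called \emph{free}. All the games of pursuit in this paper are finite reachability games, so they are determined.

The next lemma is the correspondence of \cite{BG} between unravellings and strategies, with the sizes made explicit.

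\begin{lemma}\label{lem:trees}
Let $v$ be a vertex of a digraph $D$ with $N$ vertices.
\begin{enumerate}
\item An unravelling of $(D,v)$ with $s$ nodes and feedback at most $k$ gives a winning strategy for $k$ cops from $v$, against which Thief can follow at most $s$ different paths.
\item If $k$ cops can catch Thief from $v$ within $t$ moves, then $(D,v)$ has an unravelling with feedback at most $k$ and at most $(N+1)^t$ nodes.
\end{enumerate}
\end{lemma}

We shall need to add entanglements. Given digraphs $D$ and $E$, construct $D*E$ as follows. Keep the vertices of $D$, and attach to each of them $|V_D|+|V_E|$ disjoint copies of $E$. Put an edge from $v\in V_D$ to every vertex of its copies, and from every such vertex to every successor of $v$ in $D$. The edges of $D$ itself are dropped.

\begin{lemma}\label{lem:product}
If $D$ and $E$ both contain a cycle, then $\Ent(D*E)=\Ent(D)+\Ent(E)$.
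\end{lemma}

\paragraph{The games $\mu$-calculus.}
We follow \cite{BS}. A \emph{game} $G$ is a finite pointed digraph whose vertices are positions of Eva, positions of Adam, or draw positions. Draw positions have no successors and are labelled by variables. The other positions carry priorities. In a complete lattice, Eva's positions denote joins, Adam's denote meets, and odd and even priorities denote least and greatest fixed points. For positions $g,h$ we write $g\le h$ if this inequality holds in every complete lattice under every valuation. We write $G\sim H$ if the initial positions are below each other. By Santocanale's game characterization of $\le$ (\cite{San}, see \cite[\S2]{BS}), the inequality $g\le h$ has the following consequences.
\begin{description}
\item[(W1)] If $g$ is Eva's, then $g'\le h$ for every successor $g'$ of $g$. If $h$ is Adam's, then $g\le h'$ for every successor $h'$ of $h$.
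\item[(W2)] If $g$ is not Eva's and $h$ is not Adam's, then either both are draws with the same label, or $g'\le h$ for some successor $g'$ of $g$, or $g\le h'$ for some successor $h'$ of $h$.
\end{description}
A game is \emph{strongly synchronizing} if it satisfies three conditions.
\begin{enumerate}
\item No edge joins two positions of the same player.
\item It has no cycle of length at most $4$, even when directions are ignored.
\item On its positions $\le$ is antisymmetric. Moreover, if $g\le h$ and $g\ne h$, then $g$ is Adam's and $(g,h)$ is an edge, or $h$ is Eva's and $(h,g)$ is an edge.
\end{enumerate}

\begin{theorem}[Belkhir and Santocanale {\cite[\S\S3--4]{BS}}]\label{thm:BS}
Let $G$ be strongly synchronizing, with all positions reachable from the initial one. If $H\sim G$, then $\Ent(G)\le\Ent(H)+2$.
\end{theorem}

Let $D$ be a pointed digraph without sinks. We define a game $G(D)$ by the construction that \cite{BS} applies to cliques. Replace each edge by a path of length $6$. Give the original vertices to Adam and let the players alternate along these paths. Give each position $g$ obtained so far the priority $1$ and a new draw successor $w_g$, with a variable of its own.

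\begin{lemma}\label{lem:sync}
The game $G(D)$ is strongly synchronizing and $\Ent(G(D))=\Ent(D)$.
\end{lemma}

\begin{proposition}\label{prop:transfer}
Given a digraph $D$ and $j\in\{1,2,3\}$, one can compute in polynomial time a game $G$ such that, for every $k\ge1$, we have $\Ent(D)\le k$ if and only if $G\in\Lev_{3k+j}$.
\end{proposition}

\begin{proof}
We may assume that $D$ is nonempty. Add a loop to each sink. This does not affect whether $\Ent(D)\le k$, and now $D$ contains a cycle. Let $D'$ be $((D*D)*D)*K_j$ together with a new root that has edges to all other vertices. The root lies on no cycle and $\Ent(K_j)=j$, so $G=G(D')$ has entanglement $3\Ent(D)+j$ by Lemmas~\ref{lem:product} and~\ref{lem:sync}. If $\Ent(D)\le k$, then $G\in\Lev_{3k+j}$. Otherwise $\Ent(G)\ge 3k+j+3$, and Theorem~\ref{thm:BS} gives $G\notin\Lev_{3k+j}$.
\end{proof}

\section{Buildings}\label{sec:build}

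In this section we let the number of available cops depend on the position of Thief.

\begin{definition}
A \emph{building} $\Gamma$ is a digraph without loops whose vertices are divided into \emph{gates} and \emph{rooms}. All successors of a gate are rooms, and each room $R$ has a \emph{capacity} $c(R)\in\mathbb N$. The game on $\Gamma$ is played like the entanglement game, with a different rule for Cops:
\begin{itemize}
\item when Thief arrives at a gate $g$, they choose any $C'\subseteq C\cup\{g\}$;
\item when Thief arrives in a room $R$, they choose $C'\subseteq C$ with $|C'|\le c(R)$.
\end{itemize}
We say that Cops \emph{win on $\Gamma$} if they win from every initial vertex.
\end{definition}

Thus only gates are ever occupied. Let $c^*$ be the largest capacity and let $k\ge 2c^*+2$. We define a digraph $D_k(\Gamma)$. Each gate is represented by one vertex. Each room $R$ is represented by two disjoint copies of $K_{k-c(R)}$, called its \emph{cells}. For each edge $(u,v)$ of $\Gamma$ we put an edge from every vertex representing $u$ to every vertex representing $v$.

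\begin{lemma}\label{lem:cells}
Let $v$ be a vertex in a cell of a room $R$.
\begin{enumerate}
\item If Cops win on $\Gamma$, then $k$ cops win on $D_k(\Gamma)$. If they win on $\Gamma$ within $t$ moves, they win on $D_k(\Gamma)$ within $(t+1)k$ moves.
\item If Thief wins on $\Gamma$ from $R$, then he wins against $k$ cops on $D_k(\Gamma)$ from $v$.
\item If Thief can force $t$ further visits to rooms when he starts from $R$, then he can follow at least $2^t$ different paths against any winning strategy of $k$ cops from $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cops copy their strategy on the gates and lift all cops from a cell when Thief leaves it. When he enters a cell of $R'$ they first reduce to at most $c(R')$ gates, as the strategy prescribes. They then occupy each vertex of the cell that he visits. This takes at most $k$ cops, and he must leave the cell or be caught within $k$ moves. When he is at a gate they use at most $c^*+1\le k$ cops.

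(2) Thief copies his strategy, with the occupied gates as the set $C$. Inside a cell $Q$ of a room $R'$ he keeps moving to a free vertex of $Q$, which the loops allow as long as there is one. If there always is one, he wins. Otherwise at some moment $Q$ is full, so at most $c(R')$ cops are outside $Q$. The gates occupied at that moment form a legal move of Cops in $R'$, and he follows the answer of his strategy.

We must check that he can enter the next room. He chooses one of its cells that is different from $Q$. Since $Q$ was full he has visited at most one vertex, a gate, so the chosen cell contains at most $c^*$ cops. It has at least $k-c^*\ge c^*+2$ vertices, hence at least two free ones.

(3) Thief plays as in (2). He cannot stay in a cell forever, since the strategy of Cops is winning. So he enters at least $t$ further cells, each time with a choice between two vertices.
\end{proof}

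Write $\Gamma^+$ for $\Gamma$ with all capacities increased by one. If the capacities are positive, write $\Gamma^-$ for $\Gamma$ with all capacities decreased by one. For $k\ge 2c^*+3$ the three digraphs below are defined, and
\begin{equation}\label{eq:shift}
D_{k-1}(\Gamma^-)=D_k(\Gamma)=D_{k+1}(\Gamma^+).
\end{equation}

\section{Lane Programs}\label{sec:lanes}

A \emph{lane} $\lambda$ of length $m\ge1$ consists of \emph{junctions} $\lambda(0),\dots,\lambda(m)$ and \emph{gates} $\lambda[1],\dots,\lambda[m]$. The gate $\lambda[i]$ is joined in both directions to $\lambda(i-1)$ and to $\lambda(i)$. A \emph{network} is a disjoint union of lanes together with \emph{cross edges}, each going from a junction of one lane to a junction of another. We require that no lane has both incoming and outgoing cross edges. Hence a path changes lanes at most once.

A \emph{valuation} $X$ is a set containing exactly one gate of each lane, and we write $X(\lambda)=i$ if $\lambda[i]\in X$. A \emph{test} is a pair $(s,t)$ of junctions, and $t$ is its \emph{target}. A valuation \emph{passes} the test if it meets every path from $s$ to $t$. The \emph{lane test} of a lane $\lambda$ of length $m$ is $(\lambda(0),\lambda(m))$. Every valuation passes every lane test.

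\begin{definition}
A \emph{lane program} consists of a network, a finite set of \emph{instructions}, an initial instruction $\ell_0$ and an initial valuation $X_0$. Each instruction $\ell$ comes with
\begin{itemize}
\item junctions $s_\ell=\lambda(a)$ and $t_\ell=\lambda(b)$ on one lane, with $a\le b$, which delimit the possibly empty \emph{segment} $\Seg(\ell)=\{\lambda[a+1],\dots,\lambda[b]\}$;
\item a set $\Tests(\ell)$ of tests and a set $\Next(\ell)$ of instructions.
\end{itemize}
The program is a game that starts from $(\ell_0,X_0)$. A \emph{round} from $(\ell,X)$ goes as follows.
\begin{enumerate}
\item If $\Seg(\ell)$ meets $X$, Cops win.
\item Otherwise Cops choose a valuation $X'\subseteq X\cup\Seg(\ell)$ that passes all of $\Tests(\ell)$. If there is none, they lose.
\item Thief chooses $\ell'\in\Next(\ell)$ and play continues from $(\ell',X')$. If there is none, Cops win.
\end{enumerate}
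Thief wins the infinite plays. The \emph{targets} of the program are those of its tests and of the lane tests. Its \emph{width} is the largest number of targets in a weakly connected component of the network.
\end{definition}

Tests can compare the values of two lanes. Let $\lambda,\lambda'$ have lengths $m,m'$, and let $\iota:[m']\to[m]$ be strictly increasing. We say that $\lambda$ is \emph{linked to $\lambda'$ along $\iota$} if the cross edges from $\lambda$ to $\lambda'$ are exactly
\[
\lambda(\iota(i)-1)\to\lambda'(i-1)\quad\text{and}\quad\lambda(\iota(i))\to\lambda'(i),\qquad i\in[m'].
\]
The \emph{link tests} of $\lambda$ and $\lambda'$ are $(\lambda(0),\lambda'(m'))$ and $(\lambda(m),\lambda'(0))$.

\begin{lemma}\label{lem:link}
A valuation $X$ passes both link tests if and only if $X(\lambda)=\iota(X(\lambda'))$.
\end{lemma}

\begin{proof}
Put $x=X(\lambda)$ and $a=X(\lambda')$. The first test fails exactly when some cross edge $\lambda(u)\to\lambda'(u')$ has $u<x$ and $u'\ge a$. The second fails exactly when some such edge has $u\ge x$ and $u'<a$. So both are passed if and only if $u<x\Leftrightarrow u'<a$ for every such edge. For the two edges with $i=a$ this condition says that $\iota(a)-1<x\le\iota(a)$. Conversely, if $x=\iota(a)$, it holds for all the edges because $\iota$ is strictly increasing.
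\end{proof}

A \emph{register machine} has registers with values in $[N]$, a finite set $\Phi$ of strictly increasing partial maps from $[N]$ to $[N]$, an initial state, and initial register values. Each state is of one of four kinds: accepting; existential with two successors; universal with two successors; or an \emph{update} $x_i:=\varphi(x_i)$, where $\varphi\in\Phi$, with one successor. Cops choose at existential states and Thief chooses at universal ones. Cops win on reaching an accepting state. They lose if an update is undefined or the play is infinite.

Our alternating Turing machines have a read-only input tape and one binary work tape. Such a machine \emph{accepts $x$ within space $s$} if it has a finite accepting computation tree that uses only the first $s$ work cells.

\begin{lemma}\label{lem:registers}
Fix an alternating Turing machine $\TM$. Given $x$ and $j,h\ge1$, put $N=2^{h+1}+|x|+2$. In time polynomial in $j$ and $N$ one can construct a register machine over $[N]$ with $O(j)$ registers, $O(j)$ states and $O(1)$ maps that simulates $\TM$ step by step. Cops win it if and only if $\TM$ accepts $x$ within space $jh$.
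\end{lemma}

\begin{proposition}\label{prop:lanes}
Under the same hypotheses one can construct, in time polynomial in $j$ and $N$, a lane program with $O(j)$ lanes, $O(j)$ instructions and width $O(1)$, which Cops win if and only if $\TM$ accepts $x$ within space $jh$. If $\TM$ is deterministic and runs for more than $t$ steps on $x$, then Thief can prevent Cops from winning in the first $t$ rounds.
\end{proposition}

\begin{proof}
We translate the register machine of Lemma~\ref{lem:registers}. We may assume that $\Phi$ contains the identity and does not contain the empty map, since an update by the empty map can be replaced by an infinite loop.

For each register $i$ we take two lanes $L_i,L_i'$ of length $N+1$, and for each $\varphi\in\Phi$ a lane $A_{i,\varphi}$ of length $|\dom\varphi|+1$. Let $u_1<\dots<u_e$ be the domain of $\varphi$. We link $L_i$ to $A_{i,\varphi}$ along the map with values $u_1,\dots,u_e,N+1$. We link $L_i'$ to $A_{i,\varphi}$ along the map with values $\varphi(u_1),\dots,\varphi(u_e),N+1$. One further lane $J$ has length $3$ and no cross edges. A lane is \emph{parked} if its value is its length. Between the simulations of two states no lane will be parked, and $L_i$ will hold the value of register $i$. The other lanes start with value $1$.

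Let $\lambda$ be a lane of length $m$ that is not parked, and let $\mathcal S$ be a set of tests. To \emph{guess $\lambda$ subject to $\mathcal S$} is to execute two consecutive instructions.
\begin{itemize}
\item The first has segment $\{\lambda[m]\}$ and the test $(\lambda(m-1),\lambda(m))$. It forces Cops to park $\lambda$.
\item The second has segment $\{\lambda[1],\dots,\lambda[m-1]\}$, the test $(\lambda(0),\lambda(m-1))$, and the tests in $\mathcal S$.
\end{itemize}
Neither segment meets the current valuation. The effect is that Cops give $\lambda$ any value below $m$ for which $\mathcal S$ is passed, and lose if there is none. The other lanes do not change.

An update $x_i:=\varphi(x_i)$ becomes four guesses:
\begin{enumerate}
\item guess $A_{i,\varphi}$ subject to its link tests with $L_i$;
\item guess $L_i'$ subject to its link tests with $A_{i,\varphi}$;
\item guess $A_{i,\mathrm{id}}$ subject to its link tests with $L_i'$;
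\item guess $L_i$ subject to its link tests with $A_{i,\mathrm{id}}$.
\end{enumerate}
By Lemma~\ref{lem:link}, the first guess is possible exactly when $\varphi(x_i)$ is defined. In that case all four guesses are forced, and they leave $\varphi(x_i)$ in $L_i$.

A universal state becomes an instruction with empty segment, no tests and two successors. An accepting state becomes such an instruction with no successors. At an existential state Cops guess $J$, subject to no test. Thief then chooses between two instructions without tests. One has segment $\{J[2]\}$ and leads to the first successor state. The other has segment $\{J[1]\}$ and leads to the second. He loses at once unless he follows the successor numbered by the value of $J$.

The program thus simulates the machine, with at least one round per state. Each state needs at most eight instructions. A component of the network has at most $|\Phi|+2$ lanes, and each lane has at most three targets.
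\end{proof}

\section{Construction of Hard Buildings}\label{sec:constr}

Fix a lane program $P$ with $p$ lanes, $r$ instructions and width $d$. Give each target $t$ a \emph{colour} $\kappa(t)\in[d]$, so that distinct targets in the same component of the network have distinct colours. We construct a building $\Gamma$ whose gates are the following:
\begin{itemize}
\item the gates of the network;
\item the set $O$ of \emph{controls}, two for each instruction $\ell$, denoted $b_\ell$ and $e_\ell$;
\item the \emph{alarm} $\alpha$ and the \emph{start} $\sigma$;
\item the set $Z=Z_0\cup\dots\cup Z_d$ of \emph{guards}, in disjoint groups of $w=p+2r+4$ gates each.
\end{itemize}
Put $B=X_0\cup O$ and $M=|Z|+|B|$. Note that $|B|=w-4$. The rooms are listed in the next table. There $q$ ranges over $\{0,\dots,d\}$, the set $S$ is either $B$ or $O\setminus\{o\}$ for some $o\in O$, and $(s,t)$ ranges over the tests of the instructions and the lane tests.

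\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|p{8cm}}
room & capacity & successors\\\hline
entrance $I$ & $M$ & $\sigma$, $T_B$, all $U_q$\\
$U_q$ & $M+2$ & the gates of $Z_q$\\
hub $H_{b_\ell}$ & $M-1$ & $s_\ell$, $\alpha$, $T_{O\setminus\{b_\ell\}}$\\
hub $H_{e_\ell}$ & $M-1$ & $e_\ell$, $\alpha$, $T_{O\setminus\{e_\ell\}}$\\
trap $T_S$ & $w-1$ & the gates of $S$\\
test room $V_{(s,t)}$ & $|Z|-1$ & $s$, all $U_q$ with $q\ne\kappa(t)$\\
junction $u$ & $M+2$ & its successors in the network; $b_\ell$ whenever $u=t_\ell$; $U_{\kappa(u)}$ if $u$ is a target
\end{tabular}
\end{center}

The successors of the gates are as follows. \emph{In addition, every gate of $B$ has an edge to $U_0$.}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
gate & successors\\\hline
guard & $I$\\
$\sigma$ & $H_{b_{\ell_0}}$\\
$\alpha$ & all $U_q$; $V_\tau$ for each lane test $\tau$\\
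$b_\ell$ & $H_{e_\ell}$\\
$e_\ell$ & $V_\tau$ for $\tau\in\Tests(\ell)$; $H_{b_{\ell'}}$ for $\ell'\in\Next(\ell)$\\
gate of the network & its two junctions
\end{tabular}
\end{center}

A round of $P$ is meant to be played along the route
\[
H_{b_\ell}\to s_\ell\to\cdots\to t_\ell\to b_\ell\to H_{e_\ell}\to e_\ell\to H_{b_{\ell'}}.
\]
Cops hold $Z$, $O$ and a valuation, which is $M$ gates in all. In the hub $H_o$ they must free one of these, and the side exits force it to be $o$. A test room forces them to free some guard, and they may choose the group that lies behind the target of the test.

\paragraph{The strategy of Thief.}
We say that Thief can \emph{restart} if he can force the play to reach $I$ through a guard. We use throughout that a free gate stays free until he visits it.

\begin{lemma}\label{lem:restart}
Suppose that it is Thief's turn, in $\Gamma$ or in $\Gamma^-$. He can restart in each of the following cases.
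\begin{enumerate}
\item He can enter $U_q$, and some gate of $Z_q$ is free.
\item He can enter $T_S$, and some gate of $S$ is free.
\item He can enter $V_{(s,t)}$, and some path of the network from $s$ to $t$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
The first case is immediate. In the second, fewer than $w$ cops remain once he is in $T_S$, so some gate of $Z_0$ is free. He reaches $U_0$ through a free gate of $S\subseteq B$. In the third, fewer than $|Z|$ cops remain once he is in the test room, so some $Z_q$ contains a free gate. If $q\ne\kappa(t)$ he moves directly to $U_q$. Otherwise he follows a free simple path from $s$ to $t$ and enters $U_q$ from there.
\end{proof}

\begin{lemma}\label{lem:hub}
Suppose that Thief is in a hub $H_o$, that it is his turn, and that $\alpha$ is free. Then either he can restart, or the occupied set is $Z\cup(O\setminus\{o\})\cup X$ for some valuation $X$.
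\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:restart}. If a guard is free, he passes through $\alpha$ and uses case~1. If a control other than $o$ is free, he uses case~2. If some lane carries no cop, he passes through $\alpha$ and uses case~3 with the lane test. Otherwise the occupied set contains a set of the stated form. That set has $M-1$ elements, which is the capacity of the hub.
\end{proof}

\paragraph{The strategy of Cops.}
Whenever Thief is in the network, Cops \emph{chase} him. This means that, besides any gates they hold for other reasons, they occupy the last two gates of the network that he has visited since entering it. They lift these extra cops when he leaves. Under the chase, the indices of the gates that he visits on a lane form a strictly monotone sequence. Since he changes lanes at most once, he leaves the network or is caught within a number of moves linear in its size.

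\begin{lemma}\label{lem:prepare}
From any initial vertex of $\Gamma$, Cops can either catch Thief or reach a position where he is in $I$, it is his turn, and the occupied set is $Z\cup B$. On $\Gamma^+$ they can catch him within a number of moves polynomial in the size of $\Gamma$.
\end{lemma}

\begin{proof}
Put $B'=B\cup\{\sigma\}$. Cops occupy each gate of $B'$ that Thief visits, and keep it. These visits cut the play into at most $|B'|+1$ \emph{periods}. At the start of each period Cops lift all cops outside $B'$. During the period they chase Thief in the network and occupy every guard that he visits. They keep these guards, except that they free them all if he enters $T_B$. They stop as soon as he arrives in $I$ with all of $Z\cup B$ occupied, and they then free $\sigma$.

Consider one period. Until Thief visits a guard, Cops use at most $|B'|+2=w-1$ cops, and no room has a smaller capacity. After deleting $B'\cup Z$ from $\Gamma$, the only cycles left lie inside lanes, and a path that leaves the network cannot return to it. So this first part of the period has polynomial length, by the chase.

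Once Thief has visited a guard, he is confined for the rest of the period to $Z$, $I$, $T_B$ and the rooms $U_q$. If he enters $T_B$, only the at most $w-3$ cops on $B'$ remain, and he is then caught or ends the period. Before that, each visit to a guard uses up a new one. So the second part has polynomial length too. During it the occupied set is contained in $Z\cup B'$, which has $M+1$ elements. The only capacity that could be exceeded is that of $I$. This would require all of $Z\cup B'$ to be occupied, and in that case Cops stop and free $\sigma$.

On $\Gamma^+$ the entrance has capacity $M+1$. Cops then follow the same strategy without ever stopping, and the whole play has polynomial length.
\end{proof}

We record two ways of catching Thief. If he enters $U_q$ while $Z_q$ is occupied, Cops keep $Z_q$. If he enters $T_S$ while $S$ is occupied, they keep $S$ only, which is allowed because $|S|\le w-4$. In both cases we say that the room is \emph{closed}.

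\begin{lemma}\label{lem:test}
Let $X$ be a valuation that passes $\tau=(s,t)$. Suppose that Thief enters $V_\tau$ while the occupied set is
\[
Z\cup O\cup X\qquad\text{or}\qquad Z\cup(O\setminus\{o\})\cup X\cup\{\alpha\}\quad\text{for some }o\in O.
\]
Then Cops can catch him.
\end{lemma}

\begin{proof}
Cops free $Z_{\kappa(t)}$ and keep the rest. This leaves $M-w=|Z|-4$ cops, within the capacity. Every $U_q$ with $q\ne\kappa(t)$ is closed, and this includes $U_0$. So Thief must go to $s$, and Cops chase him. He cannot reach $t$, because $X$ passes the test. No other target of colour $\kappa(t)$ lies in his component. Hence he cannot reach $U_{\kappa(t)}$ from the network.

His only remaining exit is a free control $b_\ell$. This can exist only in the second case, with $o=b_\ell$. If he takes it, Cops occupy it. They now hold all of $O$ and $\alpha$, with $M-w+1$ cops in total. From $b_\ell$ he can go to the closed room $U_0$ or to $H_{e_\ell}$, whose capacity lets Cops keep everything. There $e_\ell$ and $\alpha$ are occupied and the trap is closed.
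\end{proof}

We can now show that $\Gamma$ simulates $P$.

\begin{proposition}\label{prop:building}
The building $\Gamma$ is computable from $P$ in polynomial time, and its capacities are positive and at most $(d+2)(p+2r+4)$. Moreover:
\begin{enumerate}
\item If Cops win $P$, then they win on $\Gamma$.
\item If Thief wins $P$, then he wins on $\Gamma$ from $I$. If he can prevent Cops from winning $P$ in the first $t$ rounds, then from $I$ he can force $t$ further visits to rooms.
\item Thief wins on $\Gamma^-$ from $I$, and Cops win on $\Gamma^+$ within polynomially many moves.
\end{enumerate}
\end{proposition}

\begin{proof}
The first sentence is clear from the construction.

(1) By Lemma~\ref{lem:prepare} we may assume that Thief is in $I$ and that $Z\cup B$ is occupied. The rooms $U_q$ and $T_B$ are closed, so he passes through $\sigma$, which Cops leave free, and enters $H_{b_{\ell_0}}$. From now on Cops follow a winning strategy for $P$. They maintain that, whenever Thief arrives in a hub, the occupied set is $Z\cup O\cup X$, where $X$ is the current valuation.

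In a hub $H_o$ they free $o$. The trap of this hub is closed. If Thief goes to $\alpha$, they occupy it. All the $U_q$ are then closed, and Lemma~\ref{lem:test} applies to all the lane tests, so he loses. Thus he must move from $H_{b_\ell}$ to $s_\ell$, and from $H_{e_\ell}$ to $e_\ell$.

Suppose that he moves to $s_\ell$, and that the current position of $P$ is $(\ell,X)$. Cops keep their $M-1$ gates and chase him. All the $U_q$ are closed and all controls except $b_\ell$ are occupied. So his only way out is through $t_\ell$ and $b_\ell$. Every path of the network from $s_\ell$ to $t_\ell$ stays on one lane and visits all of $\Seg(\ell)$. If $\Seg(\ell)$ meets $X$, he is therefore caught.

Otherwise let $X'$ be the valuation prescribed by the strategy. It has at most one gate outside $X$, and that gate lies in $\Seg(\ell)$. Cops occupy it when Thief visits it, and keep it. They use at most $(M-1)+2+1$ cops, which is the capacity of a junction. When Thief reaches $b_\ell$ they can move to the set $Z\cup O\cup X'$. Since $U_0$ is closed, he goes on to $H_{e_\ell}$ and then to $e_\ell$, which Cops occupy again. As $X'$ passes $\Tests(\ell)$, he loses if he enters a test room, by Lemma~\ref{lem:test}. So he must choose a hub $H_{b_{\ell'}}$ with $\ell'\in\Next(\ell)$. This completes one round of $P$. The strategy for $P$ is winning, so the play is finite.

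(2) Thief restarts whenever he can, and begins afresh at each visit to $I$. Suppose that he is in $I$ and Cops have moved. If some gate of $Z\cup B$ is free, he restarts by Lemma~\ref{lem:restart}. Otherwise the occupied set is exactly $Z\cup B$, because the capacity is $M$. In particular $\sigma$ and $\alpha$ are free, and he moves through $\sigma$ to $H_{b_{\ell_0}}$. He will visit $\alpha$ only in order to restart, so Lemma~\ref{lem:hub} applies in every hub until then. Unless he can restart, the occupied set is now $Z\cup(O\setminus\{b_{\ell_0}\})\cup X_0$.

Suppose in general that he is in $H_{b_\ell}$, that the occupied set is $Z\cup(O\setminus\{b_\ell\})\cup X$, and that $(\ell,X)$ has been reached by his winning strategy in $P$. Then $\Seg(\ell)$ is free. He walks along it from $s_\ell$ to $t_\ell$, and passes through $b_\ell$ into $H_{e_\ell}$. Unless he can restart there, the occupied set is $Z\cup(O\setminus\{e_\ell\})\cup X'$ for a valuation $X'$. We have $X'\subseteq X\cup\Seg(\ell)$, because he has visited no other gate of the network.

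He moves to $e_\ell$. If $X'$ fails a test of $\ell$, he restarts by Lemma~\ref{lem:restart}. Otherwise $X'$ is a legal move in $P$, and his strategy answers with some $\ell'\in\Next(\ell)$. He enters $H_{b_{\ell'}}$. Unless he can restart, Lemma~\ref{lem:hub} gives an occupied valuation there. It is contained in $X'$, so it equals $X'$, and the situation repeats.

Thus he restarts infinitely often, or he simulates infinitely many rounds after his last restart. In both cases he wins. If his strategy in $P$ only keeps Cops from winning for $t$ rounds, the same argument gives infinitely many restarts or at least $t$ visits to hubs.

(3) In $\Gamma^-$ the entrance has capacity $M-1$. Some gate of $Z\cup B$ is therefore free at each visit to $I$, and Thief restarts forever. The claim about $\Gamma^+$ is part of Lemma~\ref{lem:prepare}.
\end{proof}

\section{Complexity of the Variable Hierarchy}\label{sec:main}

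We first compose the three reductions.

\begin{proposition}\label{prop:all}
For every alternating Turing machine $\TM$ there is a constant $a$ with the following property. Given $x$, integers $j,h\ge1$ and an integer $k\ge aj$, one can compute in time $(k\,2^h(|x|+2))^a$ a digraph $D$ such that $\Ent(D)=k$ if $\TM$ accepts $x$ within space $jh$, and $\Ent(D)=k+1$ otherwise.
\end{proposition}

\begin{proof}
Let $P$ be the program of Proposition~\ref{prop:lanes} and let $\Gamma$ be its building. The program has $O(j)$ lanes and instructions and bounded width, so the largest capacity $c^*$ of $\Gamma$ is $O(j)$. Choose $a$ so large that $aj\ge2c^*+3$, and put $D=D_k(\Gamma)$. Increasing $a$ if necessary gives the time bound. By \eqref{eq:shift}, Lemma~\ref{lem:cells} and Proposition~\ref{prop:building}(3), we have $k\le\Ent(D)\le k+1$. By the other two parts of that proposition, $\Ent(D)\le k$ if and only if Cops win $P$.
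\end{proof}

We use the theorem of Chandra, Kozen and Stockmeyer \cite{CKS} in the following form. For each deterministic machine there are an alternating machine $\TM$ for the same language and an integer $c$ such that, if the former accepts $x$ within $T\ge\max(|x|,2)$ steps, then $\TM$ accepts $x$ within space $c\log_2T$.

\begin{theorem}\label{thm:main}
Consider the problem of deciding whether a digraph with $N$ vertices has entanglement at most $k$.
\begin{enumerate}
\item It is EXPTIME-complete under polynomial-time many-one reductions.
\item With parameter $k$, it is XP-complete.
\item There are $\varepsilon>0$ and $k_0$ such that, for each fixed $k\ge k_0$, no deterministic algorithm solves it in time $O(N^{\varepsilon k})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The entanglement game has at most $2N\cdot2^N$ positions, and at most $2(N+1)^{k+1}$. It can be solved in time polynomial in their number. This gives the upper bounds.

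(1) A language in EXPTIME is accepted by an alternating machine within polynomial space $s(|x|)$. Apply Proposition~\ref{prop:all} with $h=1$, $j=s(|x|)$ and $k=aj$.

(2) Take a problem decidable in time $|x|^{f(y)}$, where $x$ is the whole instance, $|x|\ge2$, the parameter is $y$, and $f\ge1$ is computable. An alternating machine accepts its positive instances within space $cf(y)\log_2|x|$. Apply Proposition~\ref{prop:all} with $h=\lceil\log_2|x|\rceil$, $j=cf(y)$ and $k=aj$. Then $k$ depends only on $y$, and the reduction takes time $k^a|x|^{O(1)}$.

(3) By the time hierarchy theorem \cite{HS}, some language $A$ is decidable in time $2^{O(n)}$ but not in time $O(2^n)$. Let $\TM$ accept the words of $A$ of length $n\ge1$ within space $cn$, and let $a$ be its constant. Fix $k\ge a$. Put $j=\lfloor k/a\rfloor\ge k/(2a)$ and $h=\lceil cn/j\rceil\le 2acn/k+1$. With $\gamma=2a^2c+1$, the reduction takes time
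\[
(k\,2^h(n+2))^a=O(2^{\gamma n/k}),
\]
and this also bounds the number of vertices of $D$. Put $\varepsilon=1/\gamma$ and $k_0=\gamma$. An algorithm running in time $O(N^{\varepsilon k})$ for some $k\ge k_0$ would decide $A$ in time $O(2^n)$.
\end{proof}

\begin{theorem}\label{thm:games}
Given a game $G$ and an integer $n$, deciding whether $G\in\Lev_n$ is EXPTIME-hard, and XP-hard with parameter $n$. There is a $\delta>0$ such that, for each sufficiently large fixed $n$, no deterministic algorithm decides membership in $\Lev_n$ in time $O(|G|^{\delta n})$.
\end{theorem}

\begin{proof}
Every $n\ge4$ has the form $3k+j$ with $k\ge1$ and $j\in\{1,2,3\}$, and then $n\le6k$. Proposition~\ref{prop:transfer} reduces the question $\Ent(D)\le k$ to membership in $\Lev_n$, in time $O(N^b)$ for an absolute constant $b$. Now apply Theorem~\ref{thm:main}, with $\delta=\varepsilon/(6b)$.
\end{proof}

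The last theorem concerns the size of optimal terms.

\begin{theorem}\label{thm:size}
For every $n\ge2$ there are a pointed digraph $(D,v)$ with $n^{O(1)}$ vertices and an integer $k$ such that:
\begin{enumerate}
\item the least feedback of an unravelling of $(D,v)$ is $k$;
\item every unravelling of feedback $k$ has at least $2^{2^n}$ nodes;
\item some unravelling of feedback $k+1$ has at most $2^{n^{O(1)}}$ nodes.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\TM$ be a deterministic machine that, on input $0^n$, runs for more than $2^n$ steps in space $O(n)$ and then accepts. Construct $D=D_k(\Gamma)$ as in Proposition~\ref{prop:all}, with $h=1$ and $j,k=O(n)$. Let $v$ be a vertex in a cell of $I$. From $v$, $k$ cops win and $k-1$ cops lose, so (1) follows from Lemma~\ref{lem:trees}.

By Propositions~\ref{prop:lanes} and~\ref{prop:building}(2), Thief can force $2^n$ further visits to rooms from $I$. Lemmas~\ref{lem:cells}(3) and~\ref{lem:trees}(1) then give (2).

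By Proposition~\ref{prop:building}(3), Lemma~\ref{lem:cells}(1) and \eqref{eq:shift}, $k+1$ cops win within $n^{O(1)}$ moves. Lemma~\ref{lem:trees}(2) gives an unravelling of the required size with feedback at most $k+1$. If its feedback is $k$, then $2^{2^n}\le 2^{n^{O(1)}}$ by (2), which happens for only finitely many $n$. For these we use the digraph of a larger value of $n$.
\end{proof}

\appendix
\section{Appendix: remaining proofs}

\subsection{On unravellings and strategies}

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
(1) Cops lift the path of Thief to the unravelling. When the lift is at $x$, they occupy the images of the nodes active at $x$. This is legal, because a node active at a child $y$ of $x$ is either $y$ or active at $x$. The target of a back edge leaving $x$ is active at $x$, so the lift never follows a back edge. Hence the play is finite, and different paths of Thief end at different nodes.

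(2) The nodes are the partial plays from $v$ that follow the strategy and end with a move of Cops. There are at most $1+N+\dots+N^t\le(N+1)^t$ of them. Suppose that such a play ends with Thief at $u$ and with occupied set $C$. Each successor of $u$ outside $C$ gives a child. Each successor $u'\in C$ gives a back edge to the node at which the present cop on $u'$ was placed. If $r$ is active at $x$, then the cop placed at $r$ is still in place at $x$. So at most $k$ nodes are active at $x$.
\end{proof}

\subsection{Adding entanglements}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Put $p=\Ent(D)\ge1$ and $q=\Ent(E)\ge1$. With $p+q$ cops, Cops play their strategy for $D$ on the vertices of $D$. Whenever Thief enters a copy of $E$, they play their strategy for $E$ there with the other $q$ cops, and they lift these when he leaves. Each stay in a copy is finite, and the vertices of $D$ that he visits form a play in $D$. So Cops win.

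Against $p+q-1$ cops, Thief follows his winning strategy against $p-1$ cops in $D$. Suppose that he has arrived at $v\in V_D$. There are at least $p+q$ copies of $E$ attached to $v$, so one of them carries no cop. He enters it and follows his winning strategy against $q-1$ cops, for as long as the copy carries at most $q-1$ cops. If this lasts forever, he wins. Otherwise at some moment at most $p-1$ vertices of $D$ are occupied. Each of them is $v$ or was occupied when he arrived at $v$, so they form a legal move of Cops in $D$. He leaves the copy for the successor of $v$ that his strategy prescribes.
\end{proof}

\subsection{The games $G(D)$ are strongly synchronizing}

\begin{proof}[Proof of Lemma~\ref{lem:sync}]
The players alternate and every cycle has length at least $6$, so the first two conditions hold. Each position of a player has exactly one draw successor, and at least one successor that belongs to the other player. These facts and the rules (W1), (W2) are preserved when the players are exchanged and $\le$ is reversed. We may therefore argue by duality.

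Let $w$ be a draw position with $w\le h$. We claim that $h=w$, or $h$ is Eva's and $w=w_h$. If $h$ is a draw, this follows from (W2). Suppose that $h$ is Adam's. By (W1) we have $w\le w_h$, so $w=w_h$. We also have $w\le h'$ for a successor $h'$ of $h$ that belongs to Eva. By (W2), $w$ is below some successor $h''$ of $h'$. This is not $w_{h'}$, so it belongs to Adam. As before $w=w_{h''}$, so $h''=h$, and we have found a cycle of length $2$. Thus $h$ is not Adam's. Finally, if $h$ is Eva's, then $w$ is below a successor of $h$. That successor is not Adam's, so it is $w_h$, and $w=w_h$. This proves the claim. Dually, $g\le w$ implies that $g=w$, or $g$ is Adam's and $w=w_g$.

Now let $g\le h$, where neither is a draw. If $g$ is Eva's, then $w_g\le h$ by (W1), and the claim gives $g=h$. Dually, $g=h$ if $h$ is Adam's. The remaining case is that $g$ is Adam's and $h$ is Eva's. By (W2) and duality we may assume that $g'\le h$ for a successor $g'$ of $g$. The claim excludes $g'=w_g$. So $g'$ is Eva's, and $g'=h$ by the case just treated. This proves the second half of the third condition. Antisymmetry follows from it, since no position has two owners and there is no cycle of length $2$.

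It remains to compute the entanglement. Draw positions are sinks and can be ignored. A winning strategy for Cops in $D$ also wins in $G(D)$ if they do nothing on the new positions. Conversely, let $f$ fix the original vertices and send each inner position of the path replacing $(u,v)$ to $v$. At an original vertex $u$, Thief treats the occupied set $C$ as the set $f(C)$ in $D$. If his strategy in $D$ chooses $v\notin f(C)$, then the path from $u$ to $v$ is free, and he follows it. After the move of Cops at $v$, the occupied set $C'$ satisfies $f(C')\subseteq f(C)\cup\{v\}$. This is a legal move in $D$, so his winning strategies carry over as well.
\end{proof}

\subsection{From Turing machines to register machines}

\begin{proof}[Proof of Lemma~\ref{lem:registers}]
We may assume that $\TM$ branches at most two ways and that its work tape initially contains zeros. Cut the first $jh$ cells into $j$ blocks of length $h$, and give each block two registers. The \emph{left} register holds the word written in the cells of the block strictly to the left of the head. The \emph{right} register holds the reverse of the word in the remaining cells of the block. A word $u$ is stored as the integer with binary expansion $1u$, which is less than $2^{h+1}$. One more register holds the position of the input head on $x$ with its two end markers. The states remember the state of $\TM$ and the block that contains the work head.

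The set $\Phi$ consists of the following maps, restricted to $[N]$:
\begin{itemize}
\item $z\mapsto2z$ and $z\mapsto2z+1$, which push a bit, and their inverses, which pop that bit;
\item $z\mapsto z+1$ and its inverse, which move the input head;
\item the identity restricted to $\{1\}$ and to $[N]\setminus\{1\}$, which test whether a word is empty;
\item for each input symbol and end marker, the identity restricted to the positions where it occurs.
\end{itemize}
They are all strictly increasing. A case distinction is made by existential states, followed by updates that are defined only in the correct case.

To simulate a step, read the input symbol and pop the scanned bit from the right register of the current block. Choose a transition, existentially or universally as $\TM$ does, and move the input head. For a move to the right, push the new bit on the left register, and pass to the next block if the right register is empty. For a move to the left, push the new bit on the right register, and pass to the previous block if the left register is empty. Then move one bit from the left register of the current block to its right register. Rejection, and any move out of the $jh$ cells, lead to an infinite loop. This takes $O(1)$ states for each block.
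\end{proof}

\end{document}
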